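\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}
\begin{center}
{\large\bf Equivariant log-concavity of Kazhdan--Lusztig\\ polynomials of cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gedeon, Proudfoot and Young conjectured that equivariant Kazhdan--Lusztig polynomials of matroids are strongly log-concave with respect to the tensor product of representations. This fails for general matroids. For uniform matroids it is a family of inequalities between Kronecker coefficients, which has remained open. We prove the conjecture for all uniform matroids of corank one, that is, for all cycles. We obtain the same property for their equivariant $Z$-polynomials, as conjectured by Proudfoot, Xu and Young, and for their equivariant inverse Kazhdan--Lusztig polynomials. For the inverse polynomials we also treat every uniform matroid whose corank exceeds its rank. The main step is to construct an action of $\GL_2$ by degenerating the homogeneous space $\SL_4/(\SL_2\times\SL_2)$.

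\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05E10, 20C30, 13D02

\section{Introduction}

This paper studies the log-concavity of equivariant matroid invariants in its original sense, where representations are multiplied by the internal tensor product. For symmetric groups this means comparing Kronecker coefficients, for which no general positive rule is known. Gao, Li, Xie, Yang and Zhang \cite{GLXYZ} identified this as the obstacle in the case of uniform matroids, and introduced induced log-concavity in order to avoid it. We show that the obstacle can be overcome for cycles, and that the Kronecker coefficients need not be computed.

We begin with some background. For representations $C,D$ of a finite group $K$, write $C\supseteq D$ if $D$ is isomorphic to a subrepresentation of $C$. A polynomial $\sum_i C_it^i$ whose coefficients are representations of $K$ is \emph{strongly equivariantly log-concave} if
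\[
C_i\otimes C_j\supseteq C_{i-1}\otimes C_{j+1}\qquad\text{for all }1\le i\le j.
\]
Elias, Proudfoot and Wakefield \cite{EPW} attached to each matroid $M$ its Kazhdan--Lusztig polynomial $P_M(t)$, and conjectured that it is log-concave. Gedeon, Proudfoot and Young \cite{GPY} defined an equivariant refinement $P_M^K(t)$ and conjectured that it is strongly equivariantly log-concave. Proudfoot, Xu and Young \cite{PXY} made the same conjecture for the equivariant $Z$-polynomial $Z_M^K(t)$. The question can also be asked for the equivariant version $Q_M^K(t)$ of the inverse Kazhdan--Lusztig polynomial of Gao and Xie \cite{GX}.

Cheng and Liu \cite{CL} have shown that $P_M(t)$ need not be unimodal, and Badalov \cite{Bad} that $Q_M(t)$ need not be log-concave. The problem is therefore to decide which natural families have these properties. Let $U_{m,d}$ be the uniform matroid of rank $d$ on $m+d$ elements, with its action of $\Sn_{m+d}$. Its ordinary Kazhdan--Lusztig polynomial and $Z$-polynomial are now known to be real-rooted \cite{Zhang,XZ}. The polynomials $P_{U_{m,d}}^{\Sn_{m+d}}(t)$ and $Q_{U_{m,d}}^{\Sn_{m+d}}(t)$ are inductively log-concave \cite{GLXYZ}, a statement about ordinary products of Schur functions. The equivariant conjecture was checked by computer for $m,d\le15$ in \cite{GPY}. As far as we know, it has not been proved for any family of uniform matroids whose Kazhdan--Lusztig polynomials have unbounded degree.

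The matroid $U_{1,d}$ is the graphic matroid of the cycle of length $d+1$. Our main results are as follows.

\begin{thm}\label{main1}
For every $d\ge1$, the polynomials $P_{U_{1,d}}^{\Sn_{d+1}}(t)$, $Z_{U_{1,d}}^{\Sn_{d+1}}(t)$ and $Q_{U_{1,d}}^{\Sn_{d+1}}(t)$ are strongly equivariantly log-concave.
\end{thm}

\begin{thm}\label{main2}
If $m>d\ge1$, then $Q_{U_{m,d}}^{\Sn_{m+d}}(t)$ is strongly equivariantly log-concave.
\end{thm}

These results do not settle the conjectures for all uniform matroids. We leave open $P$ and $Z$ for $m\ge2$, the polynomial $Q$ for $2\le m\le d$, and the $q$-niform matroids.

The Schur log-concavity theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}, on which \cite{GLXYZ} relies, has no general Kronecker analogue; see Gui \cite{Gui}. For instance, the sign representation occurs in $V_{(4,4)}\otimes V_{(2,2,2,2)}$ but not in the tensor square of $V_{(3,3,1,1)}$. A proof must therefore use the particular shapes. Ours has three parts.

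\begin{itemize}
\item[(I)] A method for extending a torus action to an action of $\GL_2$, using free modules over a polynomial ring in three variables. (See Section \ref{s2}.)
\item[(II)] Inequalities between Kronecker products for the shapes $(n-2i,2^i)$, for two-row shapes, and for two columns below a long row. (See Section \ref{s3}.)
\item[(III)] The deduction of Theorems \ref{main1} and \ref{main2}. (See Section \ref{s4}.)
\end{itemize}

Several ideas come from earlier work. Lefschetz-type arguments for equivariant log-concavity were used by Gui and Xiong \cite{GuiX} and by Li \cite{Li}. Without the vector bundles, the degeneration in Section \ref{s2} is the one behind Gelbart's theory of Stiefel harmonics \cite{Gel}. The ring $R$ in Section \ref{s3} is modelled on Hochster's generic ring for resolutions of length two \cite{Hoch}, and Lemma \ref{lower} is an instance of the Bernstein--Gelfand--Gelfand correspondence \cite{EFS}. Kronecker products of two-row shapes were computed by Remmel and Whitehead \cite{RW} and by Rosas \cite{Rosas}, although we do not use their formulas.

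\section{Equivariant log-concavity}\label{s2}

In this section we give a criterion for strong equivariant log-concavity, and then a geometric way of verifying it. We work over $\C$. For a partition $\lambda$, we write $\lambda'$ for its conjugate, $V_\lambda$ for the Specht module and $\Sc_\lambda$ for the Schur functor. Let $T\subset\GL_2$ be the torus of matrices $\mathrm{diag}(s,t)$. We record $T$-weights by monomials in $s$ and $t$.

\begin{prop}\label{crit}
Let $J(t)=\sum_iC_it^i$ have coefficients that are representations of $K$. If $J(s)\otimes J(t)$ is the restriction to $K\times T$ of a representation of $K\times\GL_2$, then $J(t)$ is strongly equivariantly log-concave.
\end{prop}

\begin{proof}
For $i\le j$, the raising operator maps the weight space $C_j\otimes C_i$ onto the weight space $C_{j+1}\otimes C_{i-1}$, and it commutes with $K$.
\end{proof}

We now fix notation for the rest of the paper. Let $A$, $B$ and $L=\C^2$ be two-dimensional, and put
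\[
W=A\oplus B,\qquad E=\Lambda^2W,\qquad G=\SL(W),\qquad G_0=\SL(A)\times\SL(B).
\]
Choose nonzero $\omega_A\in\Lambda^2A$ and $\omega_B\in\Lambda^2B$, and trivialize $\Lambda^4W$ by $\omega_A\wedge\omega_B$. The wedge product is then a nondegenerate symmetric form on $E$, and $G$ is the double cover of $\mathrm{SO}(E)$.

Let $X=\mathrm{Hom}(L,E)$, and let $g\colon X\to\Sym^2L^*$ send $v$ to the pullback of this form. Write $\Gamma$ for the coordinate ring of $\Sym^2L^*$, so that $\C[X]$ is a $\Gamma$-algebra. Both rings are graded by the scaling of $X$. The group
\[
\widetilde G=\{(\phi,\gamma)\in\GL(W)\times\GL(L):\det\phi=\det\gamma\}
\]
acts on $X$ by $v\mapsto\Lambda^2\phi\circ v\circ\gamma^{-1}$. The quotient $\widetilde G/G=\GL_2$ acts compatibly on $\Gamma$.

Let $v_0\in X$ send the standard basis to $(\omega_A,\omega_B)$, and let $g_0=g(v_0)$. The point $v_0$ is fixed by $\GL(A)\times\GL(B)$, embedded in $\widetilde G$ by
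\[
(\phi_A,\phi_B)\mapsto\bigl(\phi_A\oplus\phi_B,\ \mathrm{diag}(\det\phi_A,\det\phi_B)\bigr).
\]
This identifies $(\GL(A)\times\GL(B))/G_0$ with $T$, and shows that $T$ fixes $g_0$. The fibre $g^{-1}(g_0)$ is smooth, and by Witt's theorem it is the orbit $G/G_0$ of $v_0$.

Let $X^\circ\subset X$ be the open set of injective maps. It contains $g^{-1}(g_0)$ and carries the vector bundle $\cQ=E/v(L)$ of rank four, whose fibre at $v_0$ is $A\otimes B$. For a partition $\beta$ with at most four parts, define
\[
M_\beta=H^0(X^\circ,\Sc_\beta\cQ).
\]

\begin{lem}\label{free}
The module $M_\beta$ is finitely generated over $\C[X]$ and graded free over $\Gamma$.
\end{lem}

\begin{proof}
Since $\det\cQ$ is trivial on $X^\circ$, we may assume that $\beta$ has at most three parts. Let $X_0=g^{-1}(0)$. The maps of rank $2,1,0$ form sets of dimensions $12,7,0$ in $X$ and of dimensions $9,6,0$ in $X_0$. In particular $X_0$ is a complete intersection, and $\C[X]$ is flat over $\Gamma$.

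Let $F_\bullet$ be the Schur complex of shape $\beta$ of the universal map $L\otimes\cO_X\to E\otimes\cO_X$; see \cite[Section 2.4]{Wey}. The homology of its fibre at $v$ is obtained by applying $\Sc_\beta$ to the graded space with $\mathrm{coker}\,v$ in degree $0$ and $\ker v$ in degree $1$. Hence this homology lies in degrees at most $3\dim\ker v$.

A finite free complex over a Cohen--Macaulay ring is exact in positive degrees if, at every prime, its fibre has no homology in degrees above the height of that prime. (Localize at a minimal prime of the support of the higher homology, and apply the acyclicity lemma \cite[Lemma 20.11]{Eis} to the minimal complex.) The loci where $\dim\ker v=1,2$ have codimensions $5,12$ in $X$ and $3,9$ in $X_0$. So both $F_\bullet$ and its restriction to $X_0$ are exact in positive degrees.

It follows that $M=H_0(F_\bullet)$ satisfies $\Tor_1^\Gamma(M,\C)=0$. Being graded and bounded below, $M$ is free over $\Gamma$. By the Auslander--Buchsbaum formula, $M$ has depth at least $5-3=2$ at every point outside $X^\circ$. Since $M$ restricts to $\Sc_\beta\cQ$ on $X^\circ$, we conclude that $M=M_\beta$.
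\end{proof}

By the \emph{fibre} of a $\Gamma$-module we mean its fibre at $g_0$.

\begin{prop}\label{fibre}
Let $K$ be a finite or reductive group, acting trivially on $\Gamma$.
\begin{itemize}
\item[(i)] Let $N$ be a graded free $\Gamma$-module of finite rank with a compatible action of $K\times\GL_2$ that preserves the grading. Then the action of $K\times T$ on the fibre of $N$ extends to $K\times\GL_2$.
\item[(ii)] Let $F$ be a finite-dimensional representation of $K\times\GL(W)$. Then $N=(F\otimes M_\beta)^G$ satisfies the hypotheses of (i), and its fibre is $(F\otimes\Sc_\beta(A\otimes B))^{G_0}$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), choose a graded complement $N_0$ to $\Gamma_+N$ that is stable under $K\times\GL_2$. Then $N=\Gamma\otimes N_0$, so the fibre is isomorphic to $N_0$ as a representation of $K\times T$.

For (ii), the module $N$ is a graded direct summand of $F\otimes M_\beta$, so it is free by Lemma \ref{free}. Taking $G$-invariants commutes with passing to the fibre. The fibre of $N$ thus consists of the invariant sections of $F\otimes\Sc_\beta\cQ$ on $G/G_0$. Evaluation at $v_0$ gives the stated description, which also shows that the rank is finite.
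\end{proof}

\section{Kronecker products}\label{s3}

This section contains the inequalities needed in Section \ref{s4}. The first is the main one.

\begin{thm}\label{kron1}
Let $n\ge2$. The polynomial $\sum_{0\le i\le n/2-1}V_{(n-2i,2^i)}\,t^i$ is strongly equivariantly log-concave. That is, for $1\le i\le j\le n/2-2$,
\[
V_{(n-2i,2^i)}\otimes V_{(n-2j,2^j)}\supseteq V_{(n-2i+2,2^{i-1})}\otimes V_{(n-2j-2,2^{j+1})}.
\]
\end{thm}

We will write the product of two copies of this polynomial as an alternating sum of fibres of the modules in Proposition \ref{fibre}(ii). We then show that these modules form a right resolution of a free module.

For a vector space $D$, let $\cX_n(D)=(\C\oplus D)^{\otimes n}$. Here $D$ is regarded as odd, and $\Sn_n$ permutes the factors with the usual sign rule. By Schur--Weyl duality, the multiplicity space of $\Sc_\alpha D$ in $\cX_n(D)$ has Frobenius characteristic $h_{n-|\alpha|}s_{\alpha'}$. We also have
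\begin{equation}\label{prod}
\cX_n(A)\otimes\cX_n(B)\cong\bigl(\C\oplus W\oplus(A\otimes B)\bigr)^{\otimes n},
\end{equation}
with $W$ odd and $A\otimes B$ even. For a finite-dimensional representation $F$ of $\Sn_n\times\GL(A)$, define the finite sum
\[
\Psi(F)=\sum_{p\ge0}(-1)^p\,(F\otimes\Sym^pA^*)^{\SL(A)},
\]
where the character $\det^k$ of $\GL(A)$ is recorded as $t^k$. Put $\Phi_n(t)=\Psi(\cX_n(A))$.

\begin{lem}\label{phi}
We have $\Phi_0=1$, and for $n\ge1$,
\[
\Phi_n(t)=\sum_{1\le k\le n/2}V_{(n-2k+2,2^{k-1})}\,t^k .
\]
\end{lem}

\begin{proof}
The space $(\Sc_\alpha A\otimes\Sym^pA^*)^{\SL(A)}$ is $\det^k$ if $\alpha=(k+p,k)$, and is zero if $\alpha$ is not of this form. So the coefficient of $t^k$ has characteristic $\sum_p(-1)^ph_{n-2k-p}\,s_{(2^k,1^p)}$. For $k=0$ this vanishes unless $n=0$.

Let $k\ge1$. By Pieri's rule, $s_\lambda$ with $\lambda\vdash n$ occurs in the $p$-th term exactly when $\lambda'_1\in\{k+p,k+p+1\}$, $\lambda_2'\in\{k,k+1\}$ and $\lambda_3'\le1$. If $\lambda_1'>k$, two consecutive terms cancel. The only surviving partition has $\lambda_1'=\lambda_2'=k$, and it is $(n-2k+2,2^{k-1})$.
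\end{proof}

For a module $M$ over the exterior algebra $\Lambda W$, let $H^p(M)$ be the cohomology of the complex
\[
M\to M\otimes W^*\to M\otimes\Sym^2W^*\to\cdots,\qquad \partial=\sum_aw_a\otimes w_a^*,
\]
where $w_a$ and $w_a^*$ are dual bases. Short exact sequences of modules give long exact sequences in cohomology. Let $Y=\C\oplus W\oplus E$ be the quotient of $\Lambda W$ by its part of degree at least three. We let $W$ act on $Y^{\otimes n}$ by the signed Leibniz rule.

We will separate representations of $G$ by the following statistic. If an irreducible representation has highest weight $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)$, put
\[
\delta=|\kappa_1-\kappa_2-\kappa_3+\kappa_4|.
\]
This number is unchanged by duality. In the standard coordinates for $\mathfrak{so}(E)$, it is twice the absolute value of the third coordinate of the highest weight.

\begin{lem}\label{lower}
For $n\ge0$ and $p\ge1$, every irreducible $G$-constituent of $H^p(Y^{\otimes n})$ has $\delta\ge p$.
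\end{lem}

\begin{proof}
Work on the space $\mathbb P^3$ of lines in $W$, and let $\mathcal T=W/\cO(-1)$. The complex $\cO\to W\otimes\cO(1)\to E\otimes\cO(2)$ is a resolution of $\Lambda^2\mathcal T\otimes\cO(2)$. Take its $n$-th tensor power and twist by $\cO(r)$. This gives a complex with terms $(Y^{\otimes n})_k\otimes\cO(k+r)$ for $0\le k\le2n$, where the subscript is the exterior degree. Its only cohomology sheaf is $(\Lambda^2\mathcal T)^{\otimes n}\otimes\cO(2n+r)$, in degree $2n$.

Consider its hypercohomology spectral sequence. The row of global sections is a graded strand of the complex defining $H^\bullet(Y^{\otimes n})$, with $p=k+r$. The only other nonzero row comes from $H^3$, and it is supported where $k+r\le-4$. The differentials from that row reach only terms with $p\le0$.

So for $p\ge1$ the cohomology of the strand at position $k$ injects into the hypercohomology in degree $k$, which vanishes for $k<2n$. We obtain
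\[
H^p(Y^{\otimes n})\subseteq H^0\bigl(\mathbb P^3,(\Lambda^2\mathcal T)^{\otimes n}\otimes\cO(p)\bigr).
\]
Each summand $\Sc_\gamma\mathcal T$ of $(\Lambda^2\mathcal T)^{\otimes n}$ has $|\gamma|=2n$ and $\gamma_1\le n$. By the Borel--Weil theorem it contributes the highest weight $(\gamma_1,\gamma_2,\gamma_3,-p)$, for which $\delta=2n-2\gamma_1+p\ge p$.
\end{proof}

\begin{lem}\label{restr}
For any $a\ge0$ and any partition $\rho$, every irreducible $G$-constituent of $\Sym^aE\otimes\Sc_\rho E$ has $\delta\le2\rho_2$.
\end{lem}

\begin{proof}
By Pieri's rule, each summand $\Sc_\theta E$ has $\theta_3\le\rho_2$. Every tensor is a sum of products of traceless tensors with copies of the invariant form. Hence each irreducible $\mathrm O(E)$-constituent of $\Sc_\theta E$ is indexed by a partition $\mu\subseteq\theta$. On restriction to $\mathrm{SO}(E)$, the third coordinate of its highest weights is $\pm\mu_3$ if $\mu$ has at most three parts, and is $0$ otherwise \cite[Section 19.5]{FH}.
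\end{proof}

Fix a vector space $U$ of finite dimension at least four, and put
\[
\Sigma=\Sym(U\otimes E),\qquad R=H^0\bigl(X^\circ,\Sym(U\otimes\cQ)\bigr)=\bigoplus_\beta\Sc_\beta U\otimes M_\beta .
\]
Then $R$ is a $\Sigma$-module. The space $X^\circ$ is a principal $\GL(L)$-bundle over the Grassmannian $\Gr$ of planes in $E$. Write $0\to\cS\to E\to\cQ\to0$ for the tautological sequence on $\Gr$. Decomposing under $\GL(L)$ gives
\[
R=\bigoplus_{\lambda}R_\lambda\otimes\Sc_\lambda L,\qquad R_\lambda=H^0\bigl(\Gr,\Sym(U\otimes\cQ)\otimes\Sc_\lambda\cS^*\bigr),
\]
where $\lambda$ runs over the pairs of integers $\lambda_1\ge\lambda_2$. Each $R_\lambda$ is a finitely generated graded $\Sigma$-module.

We use two standard tools from \cite[Corollary 4.1.9 and Theorem 5.1.2]{Wey}.

\begin{itemize}
\item \emph{Bott's theorem.} On a Grassmannian, consider the tensor product of $\Sc_\alpha$ of the quotient bundle and $\Sc_\gamma$ of the subbundle. Let $\theta$ be the concatenation of $\alpha$ and $\gamma$. If two of the numbers $\theta_i-i$ coincide, all cohomology vanishes. Otherwise the cohomology is concentrated in degree $\#\{i<j:\theta_i-i<\theta_j-j\}$. It is irreducible, with the highest weight $\widetilde\theta$ for which $(\widetilde\theta_i-i)$ is the decreasing rearrangement of $(\theta_i-i)$.

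\item \emph{The Kempf--Lascoux--Weyman formula.} Let $0\to\xi\to U\otimes E\to\eta\to0$ be an exact sequence of bundles on a projective variety. Let $\mathcal V$ be a bundle such that $\Sym(\eta)\otimes\mathcal V$ has no higher cohomology. Then
\begin{equation}\label{klw}
\Tor_e^\Sigma\bigl(H^0(\Sym(\eta)\otimes\mathcal V),\C\bigr)=\bigoplus_{q\ge0}H^q(\Lambda^{e+q}\xi\otimes\mathcal V).
\end{equation}
\end{itemize}

\begin{lem}\label{upper}
Every irreducible $G$-constituent of $\Tor_e^\Sigma(R_\lambda,\C)$ has $\delta\le e$.
\end{lem}

\begin{proof}
Suppose first that $\lambda_2\ge0$. The weights $(\beta,-\lambda_2,-\lambda_1)$ are all dominant, so \eqref{klw} applies with $\xi=U\otimes\cS$ and $\mathcal V=\Sc_\lambda\cS^*$. The Tor group is therefore a sum of cohomology groups of bundles $\Sc_\epsilon\cS$. Bott's theorem, applied to $(0,0,0,0,\epsilon_1,\epsilon_2)$, gives either zero or a highest weight with four consecutive equal entries. As a representation of $\SL(E)$, the latter lies in a tensor product of two symmetric powers, each of $E$ or of $E^*$. Since $E^*\cong E$ as representations of $G$, Lemma \ref{restr} gives $\delta=0$.

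Now suppose that $\lambda=(\ell-c,-c)$ with $c\ge1$ and $\ell\ge0$. Let $\Gr'$ be the Grassmannian of rank four quotients of $U$, with tautological sequence $0\to\mathcal K\to U\to\mathcal U\to0$. On $\Gr'\times\Gr$ put $\eta=\mathcal U\otimes\cQ$. By the Cauchy formula and the Borel--Weil theorem,
\[
R_\lambda=H^0\bigl(\Gr'\times\Gr,\Sym(\eta)\otimes\Sc_\lambda\cS^*\bigr).
\]
The summands $\Sc_\beta\mathcal U\otimes\Sc_\beta\cQ$ with $\beta_4<c$ contribute nothing, because $(\beta,c,c-\ell)$ is not dominant. The remaining summands form the ideal of $\Sym(\eta)$ generated by $(\det\mathcal U\otimes\det\cQ)^c$. Since $\det\cQ\cong\det\cS^*$, we get an isomorphism of $G$-equivariant $\Sigma$-modules
\[
R_\lambda\cong H^0\bigl(\Sym(\eta)\otimes\mathcal V\bigr),\qquad \mathcal V=(\det\mathcal U)^c\otimes\Sym^\ell\cS^* .
\]
All weights occurring here are dominant, so \eqref{klw} applies.

The bundle $\xi$ is an extension of $\mathcal U\otimes\cS$ by $\mathcal K\otimes E$. Hence $\Lambda^{e+q}\xi\otimes\mathcal V$ has a filtration with quotients
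\[
\Sc_\rho E\otimes\bigl((\det\mathcal U)^c\otimes\Sc_{\mu'}\mathcal U\otimes\Sc_{\rho'}\mathcal K\bigr)\otimes\bigl(\Sc_\mu\cS\otimes\Sym^\ell\cS^*\bigr),
\]
where $|\rho|+|\mu|=e+q$ and $\mu_1\le4$. Suppose that such a quotient has nonzero $H^q$.

The last factor is a sum of bundles $\Sc_\epsilon\cS$ with $0\le\epsilon_1\le4$. Such a bundle has no cohomology unless $\epsilon_1=0$, and then it has only $H^0=\Sym^{-\epsilon_2}E^*$. By Lemma \ref{restr}, the resulting $G$-constituents have $\delta\le2\rho_2$. Moreover, the whole degree $q$ comes from the middle factor.

By Bott's theorem $q=\sum_kq_k$, where $q_k$ counts the indices $i\le4$ with
\[
c+\mu_i'-i<\rho_k'-4-k.
\]
If $q_k\ge1$, one of these indices is at most $5-q_k$, so $\rho_k'\ge c+k+q_k\ge q_k+2$. Thus $\rho_k'-q_k\ge\min\{\rho_k',2\}$ for every $k$. Summing over $k$ gives $e\ge|\rho|-q\ge2\rho_2\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kron1}]
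Take $\dim U\ge\max\{n,4\}$, and let
\[
\mathcal B=\Sym(U)\otimes\Lambda(U\otimes W)\otimes\Sigma
\]
be the free graded-commutative algebra on $U\otimes Y$, with $U\otimes W$ odd. The action of $W$ on $Y$ extends to an action on $\mathcal B$ by anticommuting odd derivations. These annihilate $\Sigma$, so they are $\Sigma$-linear. The part of $\mathcal B$ of degree $k$ in $U$ is a direct summand of $U^{\otimes k}\otimes Y^{\otimes k}$. Hence Lemma \ref{lower} applies to $H^p(\mathcal B)$.

Put $\mathcal M=\mathcal B\otimes_\Sigma R$. We claim that
\begin{equation}\label{van}
H^p(\mathcal M)^G=0\qquad\text{for all }p\ge1 .
\end{equation}
It is enough to treat $\mathcal B\otimes_\Sigma R_\lambda$. The minimal free resolution of $R_\lambda$ is finite and $G$-equivariant, with terms $\Sigma\otimes\Theta_e$, where $\Theta_e=\Tor_e^\Sigma(R_\lambda,\C)$. Since $\mathcal B$ is free over $\Sigma$, the $\Lambda W$-modules $\mathcal B\otimes\Theta_e$ resolve $\mathcal B\otimes_\Sigma R_\lambda$. By the long exact sequences, it suffices to show that
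\[
\bigl(H^{p+e}(\mathcal B)\otimes\Theta_e\bigr)^G=0\qquad\text{for all }e\ge0 .
\]
The constituents of the first factor have $\delta\ge p+e$ by Lemma \ref{lower}. Those of the second have $\delta\le e$ by Lemma \ref{upper}. No constituent of one is dual to a constituent of the other, and \eqref{van} follows.

Let $\mathcal M_n$ be the part of $\mathcal M$ of degree $n$ in $U$, and let $N^p=(\mathcal M_n\otimes\Sym^pW^*)^G$. The differential $\partial$ is $\Gamma$-linear, preserves the scaling degree, and commutes with $\GL(U)\times\GL_2$. Each $N^p$ is a finite sum of modules as in Proposition \ref{fibre}(ii), with $K=\GL(U)$, and so is free. By \eqref{prod}, its fibre corresponds under Schur--Weyl duality to the representation
\begin{equation}\label{term}
\bigoplus_{a+b=p}\bigl(\cX_n(A)\otimes\Sym^aA^*\bigr)^{\SL(A)}\otimes\bigl(\cX_n(B)\otimes\Sym^bB^*\bigr)^{\SL(B)}
\end{equation}
of $\Sn_n\times T$. In particular $N^p=0$ for $p>2n$.

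Let $N$ be the kernel of $N^0\to N^1$. By \eqref{van}, the sequence
\[
0\to N\to N^0\to N^1\to\cdots\to N^{2n}\to0
\]
is exact. Since all the $N^p$ are free, it splits over $\Gamma$. Therefore $N$ is graded free, and the class of its fibre is the alternating sum of the representations \eqref{term}. This sum is $\Phi_n(s)\otimes\Phi_n(t)$. By Proposition \ref{fibre}(i) and Schur--Weyl duality, it is the restriction of a representation of $\Sn_n\times\GL_2$. Proposition \ref{crit} and Lemma \ref{phi} now give the theorem.
\end{proof}

In our second result the boxes move between two rows or between two columns. Its proof uses characters of $\Sp_4$ in place of a degeneration.

\begin{thm}\label{kron2}
\begin{itemize}
\item[(i)] The polynomial $\sum_{0\le i\le n/2}V_{(n-i,i)}\,t^i$ is strongly equivariantly log-concave.
\item[(ii)] If $n\ge2r+3$, then so is $\sum_{0\le i\le r/2}V_{(n-r,2^i,1^{r-2i})}\,t^i$.
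\end{itemize}
\end{thm}

For a representation $F$ of $G_0$, let $c_F(a,b)$ be the multiplicity of $\Sym^aA\otimes\Sym^bB$. Call $F$ \emph{balanced} if $c_F$ is symmetric, vanishes when $a+b$ is odd, and satisfies
\[
c_F(a,b)\ge c_F(a+2,b-2)\qquad\text{for }a\ge b\ge2 .
\]

\begin{lem}\label{bal}
If $F$ is balanced, then so is $F\otimes\Sc_\beta(A\otimes B)$ for every $\beta$.
\end{lem}

\begin{proof}
Let $x^{\pm1}$ and $y^{\pm1}$ be the weights of $A$ and $B$, and put $u_1=xy$, $u_2=x/y$. Suppose that $F$ satisfies the first two conditions in the definition. Its character is then a Laurent polynomial in $u_1,u_2$ that is invariant under the Weyl group of $\Sp_4$. Write it as $\sum_\kappa f_\kappa\,\mathrm{sp}_\kappa$ in terms of the irreducible characters, indexed by $\kappa_1\ge\kappa_2\ge0$. With $\omega=(2,0)$, define
\[
\Delta_F(\kappa)=\sum_{k\ge0}f_{\kappa+k\omega}.
\]
The Weyl denominator of $\Sp_4$ is $(u_1-u_1^{-1})(u_2-u_2^{-1})(x-x^{-1})(y-y^{-1})$. The sum over $k$ telescopes and removes the first factor. So $\Delta_F(\kappa)$ is the coefficient of $u_1^{\kappa_1+1}u_2^{\kappa_2+1}$ in the character of $F$ times the other three factors. This gives
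\[
\Delta_F(\kappa)=c_F(a,b)-c_F(a+2,b-2),\qquad a=\kappa_1+\kappa_2,\quad b=\kappa_1-\kappa_2,
\]
with the conventions $c_F(\cdot,-1)=0$ and $c_F(\cdot,-2)=-c_F(\cdot,0)$. Hence $F$ is balanced if and only if $\Delta_F\ge0$.

The character of $F$ equals $\sum_\kappa\Delta_F(\kappa)(\mathrm{sp}_\kappa-\mathrm{sp}_{\kappa-\omega})$, where the second term is omitted if $\kappa-\omega$ is not dominant. The weights of $A\otimes B$ are $u_1^{\pm1},u_2^{\pm1}$, so $\Sc_\beta(A\otimes B)$ has the character of an honest representation of $\Sp_4$. It therefore suffices to show that $\Delta\ge0$ for each product $(\mathrm{sp}_\kappa-\mathrm{sp}_{\kappa-\omega})\,\mathrm{sp}_\mu$.

This is clear when the second term is omitted. Otherwise, in terms of tensor product multiplicities, the value of $\Delta$ at $\pi$ is
\[
N_{\kappa,\mu}^{\pi}+\sum_{k\ge0}\Bigl(N_{\kappa,\mu}^{\pi+(k+1)\omega}-N_{\kappa-\omega,\mu}^{\pi+k\omega}\Bigr).
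\]
By \cite{PRV}, $N_{\kappa,\mu}^\pi$ is the dimension of the space of vectors of weight $\pi-\kappa$, in the module of highest weight $\mu$, that are killed by $e_i^{\langle\kappa,\alpha_i^\vee\rangle+1}$ for all simple roots $\alpha_i$. This space can only grow when $\omega$ is added to both $\kappa$ and $\pi$. So every term is nonnegative.
\end{proof}

\begin{lem}\label{bal2}
If $|\gamma|=2e$, then the part $F_\gamma$ of $\Sc_\gamma(A\oplus B)$ of bidegree $(e,e)$ is balanced.
\end{lem}

\begin{proof}
The multiplicity $c_{F_\gamma}(e-2i,e-2j)$ is the coefficient of $s_\gamma$ in the product $s_{(e-i,i)}s_{(e-j,j)}$, so only the inequality needs proof. Write $\le_s$ for the Schur positivity order, and $\vee,\wedge$ for the coordinatewise maximum and minimum. By \cite[Theorem 5]{LPP}, any two skew shapes satisfy
\[
s_{\lambda/\alpha}\,s_{\mu/\beta}\le_s s_{(\lambda\vee\mu)/(\alpha\vee\beta)}\,s_{(\lambda\wedge\mu)/(\alpha\wedge\beta)}.
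\]
For $\lambda,\mu$ with at most two parts, translating $\mu$ by $\mathbf c=(c,c)$ with $c\ge0$ gives $s_\lambda s_\mu\le_s s_{\lambda\wedge(\mu+\mathbf c)}s_{(\lambda-\mathbf c)\vee\mu}$. Let $1\le i\le j\le e/2-1$. Apply this twice with $c=j-i+1$, exchanging the two factors the second time. We get
\[
s_{(e-i+1,i-1)}s_{(e-j-1,j+1)}\le_s s_{(e-i,i-1)}s_{(e-j,j+1)}\le_s s_{(e-i,i)}s_{(e-j,j)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{kron2}]
For $\nu\vdash n$, the multiplicity of $V_\nu$ in $V_{(n-i,i)}\otimes V_{(n-j,j)}$ is $c_F(n-2i,n-2j)$, where $F=\Sc_\nu(A\otimes B)$. This representation is balanced by Lemma \ref{bal}, applied to the trivial representation. This proves (i).

For (ii) we derive a form of Littlewood's formula for stable Kronecker products \cite{Litt}. For any integer $k$, define $s_{(k,\alpha')}$ by the Jacobi--Trudi determinant, and let $V_{(k,\alpha')}$ be the corresponding virtual representation. Expansion along the first row gives $s_{(k,\alpha')}=\sum_p(-1)^ph_{k+p}s_{\alpha'/(1^p)}$. Together with Pieri's rule, this yields, for any vector space $D$,
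\begin{equation}\label{stab}
\frac{\cX_n(D)}{\Lambda D}=\sum_\alpha V_{(n-|\alpha|,\alpha')}\otimes\Sc_\alpha D .
\end{equation}
Here the left side is expanded as a power series in the weights of $D$.

Divide \eqref{prod} by $\Lambda A\otimes\Lambda B=\Lambda W$, and apply \eqref{stab} to each of $A$, $B$ and $W$. In bidegree $(r,r)$ we obtain
\begin{align*}
&\sum_{\alpha,\beta\vdash r}V_{(n-r,\alpha')}\otimes V_{(n-r,\beta')}\otimes\Sc_\alpha A\otimes\Sc_\beta B\\
&\qquad=\sum_{k=0}^r\ \sum_{\gamma\vdash2r-2k}\Ind_{\Sn_k\times\Sn_{n-k}}^{\Sn_n}\Bigl((A\otimes B)^{\otimes k}\boxtimes V_{(n-2r+k,\gamma')}\Bigr)\otimes F_\gamma .
\end{align*}
Only partitions $\gamma$ with at most four parts contribute, so $n-2r+k\ge3\ge\gamma_1'-1$. Each $V_{(n-2r+k,\gamma')}$ is therefore a Specht module or zero.

It follows that the multiplicity space $F$ of any $V_\nu$ is a direct sum of representations of the form $F_\gamma\otimes\Sc_\theta(A\otimes B)$. By Lemmas \ref{bal} and \ref{bal2}, it is balanced. The left side shows that $c_F(r-2i,r-2j)$ is the multiplicity of $V_\nu$ in $V_{(n-r,2^i,1^{r-2i})}\otimes V_{(n-r,2^j,1^{r-2j})}$. This proves (ii).
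\end{proof}

\section{Invariants of uniform matroids}\label{s4}

We now apply these results to the three polynomials in turn. Throughout, $n=m+d$.

\subsection{Equivariant Kazhdan--Lusztig polynomials}

For cycles, the coefficients were determined by Proudfoot, Wakefield and Young \cite{PWY}; see also \cite{GPY}. They are given by
\begin{equation}\label{P}
P_{U_{1,d}}^{\Sn_n}(t)=\sum_{i=0}^{\lfloor(d-1)/2\rfloor}V_{(n-2i,2^i)}\,t^i .
\end{equation}

\begin{thm}\label{thmP}
For every $d\ge1$, the polynomial $P_{U_{1,d}}^{\Sn_n}(t)$ is strongly equivariantly log-concave.
\end{thm}

\begin{proof}
Since $n=d+1$, the polynomial \eqref{P} is the one in Theorem \ref{kron1}.
\end{proof}

Any group action on $U_{1,d}$ factors through $\Sn_n$, and equivariant Kazhdan--Lusztig polynomials are compatible with pullback \cite{GPY}. So the conjecture of Gedeon, Proudfoot and Young holds for every group acting on a cycle matroid.

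\subsection{Equivariant inverse Kazhdan--Lusztig polynomials}

Gao, Xie and Yang \cite[Theorem 3.2]{GXY} showed that
\[
Q_{U_{m,d}}^{\Sn_n}(t)=\sum_{i=0}^{\lfloor(d-1)/2\rfloor}V_{(m+1,2^i,1^{d-2i-1})}\,t^i .
\]

\begin{thm}\label{thmQ}
If $m=1$ or $m>d$, then $Q_{U_{m,d}}^{\Sn_n}(t)$ is strongly equivariantly log-concave.
\end{thm}

\begin{proof}
If $m=1$, the coefficient of $t^i$ is $V_{(n-i-1,i+1)}$ twisted by the sign representation. The two twists cancel in a tensor product, so Theorem \ref{kron2}(i) applies. If $m>d$, put $r=d-1$. Then $n\ge2r+3$ and $n-r=m+1$, so Theorem \ref{kron2}(ii) applies.
\end{proof}

\subsection{Equivariant $Z$-polynomials}

By definition \cite{PXY}, the equivariant $Z$-polynomial is a sum, over the orbits of flats, of the induced Kazhdan--Lusztig polynomials of the contractions, each multiplied by $t$ to the rank of the flat. The proper flats of $U_{1,d}$ are the subsets of size $k\le d-1$, and their contractions are $U_{1,d-k}$. Thus
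\[
Z_{U_{1,d}}^{\Sn_n}(t)=V_{(n)}\,t^d+\sum_{k=0}^{d-1}t^k\,\Ind_{\Sn_k\times\Sn_{n-k}}^{\Sn_n}\Bigl(V_{(k)}\boxtimes P_{U_{1,d-k}}^{\Sn_{n-k}}(t)\Bigr).
\]

\begin{thm}\label{thmZ}
Let $d\ge1$ and $V=V_{(n-1,1)}$. Then
\[
Z_{U_{1,d}}^{\Sn_n}(t)=\sum_{i=0}^d\Sc_{(2^i)}(V)\,t^i,
\]
and this polynomial is strongly equivariantly log-concave.
\end{thm}

\begin{proof}
By Lemma \ref{phi} and \eqref{P}, we have $\Phi_0=1$, $\Phi_1=0$ and $\Phi_k(t)=tP_{U_{1,k-1}}^{\Sn_k}(t)$ for $k\ge2$. Hence
\[
tZ_{U_{1,d}}^{\Sn_n}(t)=\sum_{k=0}^nt^k\,\Ind_{\Sn_k\times\Sn_{n-k}}^{\Sn_n}\bigl(V_{(k)}\boxtimes\Phi_{n-k}(t)\bigr)=\Psi\bigl((\Lambda A)^{\otimes n}\bigr),
\]
where the last step uses $\Lambda A=\Lambda^2A\oplus(\C\oplus A)$. Now
\[
(\Lambda A)^{\otimes n}=\Lambda(\C^n\otimes A)=\Lambda A\otimes\Lambda(V\otimes A),
\qquad
\Lambda A\otimes\sum_{p\ge0}(-1)^p\,\Sym^pA^*=\Lambda^2A .
\]
So $Z_{U_{1,d}}^{\Sn_n}(t)$ is the graded representation $\Lambda(V\otimes A)^{\SL(A)}$, and the dual Cauchy formula gives the stated expression. It also follows that
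\[
Z_{U_{1,d}}^{\Sn_n}(s)\otimes Z_{U_{1,d}}^{\Sn_n}(t)=\Lambda(V\otimes W)^{G_0}.
\]
Apply Proposition \ref{fibre} with $K=\Sn_n$, $F=\Lambda(V\otimes W)$ and $\beta=\emptyset$, and then Proposition \ref{crit}.
\end{proof}

Theorems \ref{thmP}, \ref{thmQ} and \ref{thmZ} together give Theorems \ref{main1} and \ref{main2}.

\end{document}
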